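\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cpr}{c^{\mathrm{pr}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title[Cones of special cycles of codimension 2]{A short proof of polyhedrality
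for cones of special cycles of codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC_X$ be the cone spanned by the codimension~$2$ special cycles on the
orthogonal Shimura variety~$X$ of an even unimodular lattice. Zuffetti showed
that the accumulation rays of~$\cC_X$ are rational and span a pointed polyhedral
cone. We give a short proof of his theorem that needs neither Klingen Eisenstein
series nor Siegel series. Its main estimate comes from dominating a Siegel modular
form by an Epstein zeta function. The same argument shows that~$\cC_X$ itself is
polyhedral, as Zuffetti conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cones of effective cycles are hard to compute, especially beyond codimension~$1$.
On orthogonal Shimura varieties the subcones spanned by special cycles are more
accessible, because these cycles are the Fourier coefficients of modular forms.
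Bruinier and M\"oller~\cite{BM} used this to prove that the Heegner divisors span a
polyhedral cone, with a single accumulation ray. Zuffetti~\cite{Zuf22} found that in
codimension~$2$ there may be infinitely many accumulation rays, and determined the
cone they span. The purpose of this paper is to give a short proof of his theorem.

We first fix the terminology. A convex cone in a finite-dimensional $\QQ$-vector
space~$W$, or in $W\otimes\RR$, is \emph{polyhedral} if it is finitely generated, and
\emph{pointed} if no line lies in it. It is \emph{rational} if its closure in
$W\otimes\RR$ is generated by vectors of~$W$. Given a set of generators, an
\emph{accumulation ray} is a limit of rays $\RR_{\ge0}\cdot g_j$ with pairwise
different generators~$g_j$. These rays span the \emph{accumulation cone}.

Let $X$ be an orthogonal Shimura variety attached to an even unimodular lattice of
signature $(b,2)$ with $b>2$. We write $\omega$ for its Hodge bundle and $H_m$ for its
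Heegner divisors. Let $\Lambda_2$ be the set of half-integral positive semi-definite
$2\times2$ matrices, and $\Lambda_2^+$ the subset of the definite ones. Each
$T\in\Lambda_2$ gives a special cycle $Z(T)$ of codimension $\rk T$, with Chow class
$\{Z(T)\}$.

\begin{defi}
The \emph{cone of special cycles} is
$\cC_X=\langle\{Z(T)\}:T\in\Lambda_2^+\rangle_{\QQ_{\ge0}}\subset\CH^2(X)\otimes\QQ$.
\end{defi}

Let $M^k_g$ be the space of Siegel modular forms of weight~$k$, genus~$g$ and level
one. The following statement combines the main theorem of~\cite{Zuf22} with the
description of the generators given there.

\begin{thm}[Zuffetti]\label{thm:main}
Let $X$ be as above.
\begin{enumerate}
\item The cone $\cC_X$ is rational, and each of its accumulation rays is generated by a
$\QQ$-cycle. There are infinitely many such rays if and only if $b\ge34$.
\item The accumulation cone of $\cC_X$ is pointed, rational and polyhedral. Its
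dimension is $\dim M_1^{1+b/2}$.
\item The accumulation cone is generated by the classes
$\sum_{t^2\mid m}\mu(t)\{H_{m/t^2}\}\cdot\{\omega\}$ with $m\ge1$, where $\mu$ is the
M\"obius function.
\end{enumerate}
\end{thm}

We obtain the rationality of $\cC_X$ from a stronger statement. It was conjectured
in~\cite{Zuf22}, and verified there by computer for $b\le74$. We know of no earlier
proof in general.

\begin{thm}\label{thm:conj}
The cone $\cC_X$ is polyhedral.
\end{thm}

As in~\cite{Zuf22}, Kudla's modularity conjecture presents $\cC_X$ as a linear image of
the \emph{modular cone}
\[
\cC_k=\langle c_T:T\in\Lambda_2^+\rangle_{\QQ_{\ge0}}\subset M_2^k(\QQ)^*,
\qquad k=1+b/2,
\]
where $c_T$ extracts the $T$-th Fourier coefficient. We prove the corresponding
statements for this cone too.

\begin{thm}\label{thm:mod}
Let $k>4$ and $k\equiv2 \bmod 4$. The cone $\cC_k$ is pointed, full-dimensional and
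polyhedral. Its accumulation rays are rational, and there are infinitely many of them if
and only if $k\ge18$. Its accumulation cone is pointed, rational, polyhedral, and of
dimension $\dim M^k_1$.
\end{thm}

The original proof decomposes $M_2^k$ into Siegel Eisenstein series, Klingen Eisenstein
series and cusp forms. It controls the Klingen part by the estimates of
Kitaoka~\cite{Kit} and of B\"ocherer and Das~\cite{BD}, the latter resting on an
extension of the Petersson product to non-cuspidal Jacobi forms. It then classifies the
limits of ratios of Siegel series. The later article~\cite{Zuf24} computes accumulation
rays of Shimura subvarieties in cohomology, by means of the equidistribution theorem of
Clozel and Ullmo. We use none of these results. Our proof has three steps, in which $m$
denotes the minimum of~$T$.
\begin{enumerate}
\item For $m\to\infty$, we run Hecke's proof of the trivial bound with an Epstein zeta
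function as majorant (Proposition~\ref{prop:bound}).
\item For fixed $m$, we read off the Eisenstein part of the $m$-th Fourier--Jacobi
coefficient from its singular terms (Proposition~\ref{prop:FJ}). In the basis we use,
the positivity of the limits is immediate, and their rationality comes down to summing
geometric series.
\item All the polyhedrality statements follow from one convexity lemma, because the
coefficients of a non-zero real cusp form cannot all have the same sign.
\end{enumerate}

Several ingredients are due to others. From~\cite{Zuf22} we take the reduction
to~$\cC_k$, the points~$V_m$, the distinction between bounded and divergent~$m$, and the
use of the Hard Lefschetz Theorem. Estimates of the type of
Proposition~\ref{prop:bound} go back to~\cite{Kit}, and majorization by positive
Eisenstein series is a classical device. The Eisenstein part in
Proposition~\ref{prop:FJ} is computed in another form in~\cite{BD}, and
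Lemma~\ref{lem:convex} extends \cite[Lemma~3.1]{BM} to several limit points. We prove
these statements in full. Apart from standard facts on modular forms, we quote only the
three geometric theorems listed in Section~\ref{sec:geom}, all of which the original
proof uses as well.

\section{Elliptic and Jacobi modular forms}

Throughout the paper \textbf{we assume that $k>4$ and $k\equiv2\bmod4$}. For $g=1,2$,
we write $M_g^k(\QQ)$ and $M^k_g(\RR)$ for the forms with rational and with real Fourier
coefficients. Recall that $M_g^k$ has a basis in $M^k_g(\QQ)$.

\subsection{Primitive coefficients}
Let $c_n\in M_1^k(\QQ)^*$ extract the $n$-th Fourier coefficient. For $m\ge1$ put
\begin{equation}\label{eq:prim}
\cpr_m=\sum_{t^2\mid m}\mu(t)\,c_{m/t^2},\qquad\text{so that}\qquad
c_m=\sum_{t^2\mid m}\cpr_{m/t^2}.
\end{equation}
Since $\zeta(1-k)<0$, the Eisenstein series
$E_1=1+\frac{2}{\zeta(1-k)}\sum_{n\ge1}\sigma_{k-1}(n)q^n$ satisfies
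\[
\cpr_m(E_1)=\frac{2}{\zeta(1-k)}\,m^{k-1}\prod_{p\mid m}(1+p^{1-k})<0 .
\]
We define $V_m=\cpr_m/\cpr_m(E_1)\in M_1^k(\QQ)^*$.

\begin{lemma}\label{lem:V}
The functionals $V_m$ have the following properties.
\begin{enumerate}
\item $V_m\to c_0$ as $m\to\infty$.
\item If $f\in M_1^k(\RR)$ satisfies $c_0(f)=0$ and $V_m(f)\ge0$ for all $m$, then $f=0$.
\item If $k\ge18$, then the set $\{V_m:m\ge1\}$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $V_m$ and $c_0$ take the value $1$ on $E_1$. For a cusp form $f$, Hecke's bound
$c_m(f)=O(m^{k/2})$ gives $V_m(f)=O(m^{1-k/2})$.

(ii) By \eqref{eq:prim}, all coefficients of $f$ are $\le0$. As $f(i)=i^kf(i)=-f(i)$, we
have $\sum_n c_n(f)e^{-2\pi n}=0$. Hence they all vanish.

(iii) There is a cusp form $f\ne0$ of weight $k$. If the set were finite, then by (i) we
would have $\cpr_m(f)=0$ for large $m$, so the $c_m(f)$ would be bounded
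by~\eqref{eq:prim}. Then $|f(x+iy)|\ll1/y$, and the invariant function
$y^{k/2}|f(x+iy)|$ would tend to $0$ uniformly as $y\to0$. Every
$\mathrm{SL}_2(\ZZ)$-orbit contains points with arbitrarily small~$y$, so this forces
$f=0$.
\end{proof}

\subsection{Jacobi forms}
We write $c_{n,r}(\phi)$ for the coefficient of $e^{2\pi i(n\tau+rz)}$ in a Jacobi form
$\phi(\tau,z)$. All Jacobi forms have weight $k$ and positive index.

\begin{lemma}\label{lem:cusp}
Let $\phi$ be a Jacobi cusp form of index $m$, and fix $r\in\ZZ$. Then
$c_{n,r}(\phi)=O(n^{k/2})$. If $c_{n,r}(\phi)\ge0$ for all $n$, then $c_{n,r}(\phi)=0$
for all $n$.
\end{lemma}

\begin{proof}
By the theta decomposition \cite[\S5]{EZ}, the series
$h_r(\tau)=\sum_nc_{n,r}(\phi)q^{n-r^2/4m}$ depend only on $r\bmod2m$. They are the
components of a cusp form of weight $k-1/2$ for a unitary representation of the
metaplectic group. Hecke's bound gives the first claim. Moreover, $h_r(i/y)$ is
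$y^{k-1/2}$ times a fixed linear combination of the $h_s(iy)$, so it tends to $0$ as
$y\to\infty$. If its coefficients are non-negative, then $h_r(i/y)$ is also non-negative
and non-decreasing in $y$. Hence it is zero.
\end{proof}

Let $e_m(n,r)$ be the coefficients of the Jacobi Eisenstein series $E_{k,m}$ of
index~$m$. We recall them from \cite[Theorem~2.1 and its proof]{EZ}. If $4nm=r^2$, then
$e_m(n,r)$ is $1$ when $2m\mid r$, and $0$ otherwise. If $4nm>r^2$, then
\begin{equation}\label{eq:jac}
e_m(n,r)=-\kappa\,m^{1-k}(4nm-r^2)^{k-3/2}\,\xi(m\lambda^2+r\lambda+n),
\qquad \xi(Q)=\sum_{a\ge1}\frac{N_a(Q)}{a^{k-1}}\ge1 .
\end{equation}
Here $\kappa>0$ depends only on $k$, and $N_a(Q)$ is the number of roots modulo~$a$ of
the polynomial~$Q(\lambda)$. We put
\[
I(m,r)=\{t\in\ZZ_{>0}:\ t^2\mid m\text{ and }t\mid r\}.
\]

\begin{lemma}\label{lem:ratio}
Fix $m\ge1$ and $r\in\ZZ$. Every sequence of integers $n\to\infty$ has a subsequence
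along which $e_{m/t^2}(n,r/t)/e_m(n,r)$ converges to a positive rational number
$\rho_t$, for each $t\in I(m,r)$.
\end{lemma}

\begin{proof}
We have $\xi=\prod_p\xi_p$, where $\xi_p(Q)=\sum_{j\ge0}N_{p^j}(Q)p^{j(1-k)}\ge1$. Put
$Q_t=(m/t^2)\lambda^2+(r/t)\lambda+n$. Since $Q_1(\lambda)=Q_t(t\lambda)$, we have
$\xi_p(Q_t)=\xi_p(Q_1)$ for $p\nmid t$. Therefore \eqref{eq:jac} gives
\[
\frac{e_{m/t^2}(n,r/t)}{e_m(n,r)}=t\prod_{p\mid t}\frac{\xi_p(Q_t)}{\xi_p(Q_1)} .
\]
The factor $\xi_p(Q)$ is defined for every quadratic $Q\in\ZZ_p[\lambda]$. It is
continuous in $Q$, because $N_{p^j}(Q)$ is at most $p^j$ and depends only on
$Q\bmod p^j$. Pass to a subsequence along which $n$ converges in $\ZZ_p$ for all
$p\mid m$. It then suffices to show that $\xi_p(Q)$ is always rational.

By compactness, for large $j$ the solutions of $Q(\lambda)\equiv0\bmod p^j$ lie in
arbitrarily small neighbourhoods of the roots of $Q$ in $\ZZ_p$. Near a root $\lambda_0$
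of multiplicity $\ell\in\{1,2\}$, the $p$-adic valuation satisfies
$\nu_p(Q(\lambda))=c+\ell\,\nu_p(\lambda-\lambda_0)$ for an integer $c\ge0$. For large
$j$, this root therefore contributes $p^{\,j-\lceil(j-c)/\ell\rceil}$ to $N_{p^j}(Q)$.
Separating even and odd~$j$, we see that the tail of $\xi_p(Q)$ is a finite sum of
geometric series with rational terms.
\end{proof}

\section{Siegel modular forms of genus 2}

We abbreviate $[n,r,m]=\left(\begin{smallmatrix}n&r/2\\ r/2&m\end{smallmatrix}\right)$
and $Y[u]=u^\top Yu$. A form $F\in M_2^k$ has an expansion
$F(Z)=\sum_{T\in\Lambda_2}c_T(F)e^{2\pi i\tr(TZ)}$ on the Siegel upper half-space
$\HH_2$. The functional $c_T$ depends only on the $\mathrm{GL}_2(\ZZ)$-class of~$T$.
Every class in $\Lambda_2^+$ contains a \emph{reduced} matrix, that is, one with
$0\le r\le m\le n$.

The Siegel operator $\Phi\colon M_2^k(\QQ)\to M_1^k(\QQ)$ sends $F$ to
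$\sum_nc_{[n,0,0]}(F)q^n$. It is surjective, because it is multiplicative and sends the
Siegel Eisenstein series of weights $4$ and $6$ to the elliptic ones. We may thus regard
$M_1^k(\QQ)^*$ as a subspace of $M_2^k(\QQ)^*$, with $c_n=c_{[n,0,0]}$.

Let $E_2$ be the Siegel Eisenstein series of weight $k$ and genus $2$, so that
$\Phi E_2=E_1$. Its coefficients $a(T)$ are rational. For $T=[n,r,m]\in\Lambda^+_2$ they
are given by
\[
a(T)=\frac{2}{\zeta(1-k)}\sum_{d\mid(n,r,m)}d^{k-1}e_1(nm/d^2,r/d);
\]
see \cite[Theorem~2.1 and p.~80]{EZ}. By \eqref{eq:jac} every $d$ contributes a positive
amount, and $d=1$ alone gives
\begin{equation}\label{eq:lower}
a(T)\ge\kappa'\det(T)^{k-3/2}\qquad\text{for all }T\in\Lambda_2^+,
\end{equation}
with a constant $\kappa'>0$.

\subsection{Fourier--Jacobi coefficients}

\begin{prop}\label{prop:FJ}
For every $F\in M_2^k$ and $m\ge1$ there is a Jacobi cusp form $\phi$ of index $m$ such
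that, for all $[n,r,m]\in\Lambda_2$,
\begin{equation}\label{eq:FJ}
c_{[n,r,m]}(F)=\sum_{t\in I(m,r)}e_{m/t^2}(n,r/t)\,\cpr_{m/t^2}(F)+c_{n,r}(\phi).
\end{equation}
\end{prop}

\begin{proof}
Let $\phi_m$ be the $m$-th Fourier--Jacobi coefficient of $F$. Then
\[
\phi(\tau,z)=\phi_m(\tau,z)-\sum_{t^2\mid m}\cpr_{m/t^2}(F)\,E_{k,m/t^2}(\tau,tz)
\]
is a Jacobi form of index $m$ satisfying \eqref{eq:FJ}. We must show that
$c_{n,r}(\phi)=0$ when $4nm=r^2$. In that case $[n,r,m]=d\cdot[x^2,2xy,y^2]$, with
integers $d,y>0$ and $x$ coprime to $y$. This matrix is equivalent to $[d,0,0]$, so the
left-hand side of \eqref{eq:FJ} is $c_d(F)$. The $(n,r)$-th coefficient of
$E_{k,m/t^2}(\tau,tz)$ is $1$ if $r/t\in(2m/t^2)\ZZ$, that is, if $y\mid t$. Otherwise it
is $0$. Writing $t=ys$, the sum in \eqref{eq:FJ} becomes
$\sum_{s^2\mid d}\cpr_{d/s^2}(F)=c_d(F)$.
\end{proof}

\subsection{A uniform bound}

\begin{prop}\label{prop:bound}
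Let $F\in M_2^k$ with $c_0(F)=0$. For all reduced $T=[n,r,m]\in\Lambda_2^+$,
\[
|c_T(F)|\ll_F m^{1-k/2}\det(T)^{k-3/2}.
\]
\end{prop}

\begin{proof}
For $Z=R+iY\in\HH_2$ consider the Epstein zeta function
\[
G(Z)=\sum_{0\ne(u,v)\in\ZZ^2\times\ZZ^2}P_Z(u,v)^{-k/2},\qquad
P_Z(u,v)=Y[u]+Y^{-1}[Ru+v].
\]
It converges because $k>4$. It is also invariant under $\mathrm{Sp}_4(\ZZ)$. Indeed,
$P_Z(u,v)=\bar w^\top Y^{-1}w$ with $w=Zu+v$. If
$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, $J=CZ+D$ and
$\binom{u'}{v'}=\gamma^\top\binom uv$, then
\[
(\gamma Z)u+v=(J^\top)^{-1}(Zu'+v')\qquad\text{and}\qquad
\operatorname{Im}(\gamma Z)=(J^\top)^{-1}Y\bar J^{-1},
\]
so $P_{\gamma Z}(u,v)=P_Z(u',v')$.

\smallskip
\textbf{First step.} We claim that
\begin{equation}\label{eq:major}
\det(Y)^{k/2}|F(Z)|\ll_F G(Z)\qquad\text{on }\HH_2 .
\end{equation}
Both sides are invariant, so we may take $Z$ in Siegel's fundamental domain
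\cite[\S3]{Kli}. There the entries of $Y$ satisfy $2|y_{12}|\le y_1\le y_2$ and
$y_1\ge\sqrt3/2$, whence $Y\ge(y_1/2)1_2$. Put $\delta=\sqrt3/4$. Every non-zero
$S\in\Lambda_2$ has $\tr S\ge1$, so
\[
\tr(SY)\ge(y_1/2)\tr S\ge\delta\tr S+y_1/2-\delta .
\]
The Fourier series of $F$ has no constant term and converges absolutely at $i\delta1_2$.
Hence $|F(Z)|\ll e^{-\pi y_1}\ll y_1^{-k/2}$. This proves \eqref{eq:major}, because
$(\det Y/y_1)^{k/2}$ is the term of $G(Z)$ with $u=0$ and $v=(0,1)^\top$.

\smallskip
\textbf{Second step.} Compute $c_T(F)$ by integrating over $R\in\Sym_2(\RR/\ZZ)$ at
$Y=T^{-1}$. By \eqref{eq:major},
\begin{equation}\label{eq:hecke}
|c_T(F)|\le e^{4\pi}\int|F(R+iT^{-1})|\,dR\ll\det(T)^{k/2}\int G(R+iT^{-1})\,dR .
\end{equation}
For $u\ne0$, the map $R\mapsto Ru$ is a surjective homomorphism
$\Sym_2(\RR/\ZZ)\to(\RR/\ZZ)^2$, so it preserves the Haar probability measures. The sum
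over $v$ therefore unfolds, and the terms with this $u$ contribute
\[
\int_{\RR^2}\big(T^{-1}[u]+T[w]\big)^{-k/2}dw
=\frac{2\pi}{k-2}\det(T)^{-1/2}\big(T^{-1}[u]\big)^{1-k/2}
\]
to the last integral in \eqref{eq:hecke}. Since
$T^{-1}[u]=T[(u_2,-u_1)^\top]/\det T$, we obtain
\[
\int G(R+iT^{-1})\,dR=\sum_{v\ne0}T[v]^{-k/2}
+\frac{2\pi}{k-2}\det(T)^{(k-3)/2}\sum_{u\ne0}T[u]^{1-k/2}.
\]
As $T$ is reduced, $T[u]\ge m|u|^2/2$ and $\det T\ge3/4$. The series
$\sum_{u\ne0}|u|^{2-k}$ converges for $k>4$. The right-hand side is thus
$O(m^{1-k/2}\det(T)^{(k-3)/2})$, and \eqref{eq:hecke} gives the result.
\end{proof}

\section{Background on cones}

\subsection{A criterion for polyhedrality}
By a \emph{limit point} of a sequence we mean the limit of a subsequence.

\begin{lemma}\label{lem:convex}
Let $(g_j)_{j\ge1}$ be a bounded sequence in a finite-dimensional real affine space.
Assume that every affine function that is non-negative at all $g_j$ and zero at some
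limit point is zero at all $g_j$. Then the convex hull of the $g_j$ is the convex hull of
finitely many of them. In particular, it contains all limit points.
\end{lemma}

\begin{proof}
We work in the affine span of the $g_j$. Let $K$ be their convex hull, and $K_N$ the
convex hull of $g_1,\dots,g_N$. By assumption no supporting hyperplane of $K$ passes
through a limit point, so the limit points form a compact subset of the interior of $K$.
The interiors of the $K_N$ exhaust that of $K$, since an interior point of $K$ is interior
to a simplex with vertices in~$K$. Hence the interior of some $K_N$ contains all limit
points, and therefore all but finitely many $g_j$. After enlarging $N$ we have $K=K_N$.
\end{proof}

\subsection{Special cycles and modularity}\label{sec:geom}
Let $L$ be an even unimodular lattice of signature $(b,2)$ with $b>2$. Then
$b\equiv2\bmod8$, so $k=1+b/2$ satisfies our standing assumption, and $L$ splits off two
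hyperbolic planes. Let $\mathcal D$ be the Hermitian symmetric domain of $L$, and let
$X=\Gamma\backslash\mathcal D$ for a subgroup $\Gamma$ of finite index in
$\mathrm O^+(L)$.

The cycle $Z(T)$ descends from $\sum\lambda_1^\perp\cap\lambda_2^\perp$, summed over the
pairs in $L^2$ with $\frac12((\lambda_i,\lambda_j))_{i,j}=T$. In particular
$H_m=Z([m,0,0])$. Multiplicities are taken in the orbifold sense, so these cycles are
compatible with pullback to smaller groups. We quote the following three theorems.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Modularity} \cite{BR}. There is a linear map
$\psi\colon M_2^k(\QQ)^*\to\CH^2(X)\otimes\QQ$ with
$\psi(c_T)=\{Z(T)\}\cdot(-\{\omega\})^{2-\rk T}$ for all $T\in\Lambda_2$.
\item\label{B} \emph{Divisors.} If $\Gamma=\mathrm O^+(L)$, then $c_0\mapsto-\{\omega\}$
and $c_m\mapsto\{H_m\}$ define an injective linear map
$M_1^k(\QQ)^*\to\Pic(X)\otimes\QQ$; see \cite{Bor}, \cite{Bru} and \cite[\S4]{BM}. The
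cycle map $\Pic(X)\otimes\QQ\to H^2(X,\QQ)$ is injective \cite[Corollary~3.8]{BLMM}.
\item\label{C} \emph{Hard Lefschetz} \cite{BBD}. If $\eta$ is an ample class on a
projective variety $\overline X$ of dimension~$b$, then
$\eta^{b-j}\colon IH^j(\overline X,\QQ)\to IH^{2b-j}(\overline X,\QQ)$ is bijective for
$j\le b$.
\end{enumerate}

The next deduction is the one made in \cite[\S4]{Zuf22}.

\begin{lemma}\label{lem:inj}
The map $\psi$ is injective on $M_1^k(\QQ)^*$.
\end{lemma}

\begin{proof}
We show that the composite with the cycle map to $H^4(X,\QQ)$ is injective. Pullback to a
subgroup of finite index is injective on rational cohomology, so we may assume
$\Gamma=\mathrm O^+(L)$. By \ref{B}, it suffices to show that
$\omega\colon H^2(X,\QQ)\to H^4(X,\QQ)$ is injective. The class $\omega$ extends to an
ample class on the Baily--Borel compactification $\overline X$. Since $X$ has only
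quotient singularities and the boundary has codimension $b-1\ge9$, we have
$IH^j(\overline X,\QQ)=H^j(X,\QQ)$ for $j\le4$. Now apply \ref{C} with $j=2$.
\end{proof}

The injectivity of $\psi$ on the whole of $M_2^k(\QQ)^*$ is studied in \cite{KZ}
and~\cite{BZ}. We do not need it.

\section{The accumulation rays of the modular cone}

For $T\in\Lambda_2^+$ put $x_T=c_T/a(T)$, a positive rational multiple of $c_T$. The
points $x_T$, $V_m$ and $c_0$ all lie in the affine hyperplane
\[
\cH=\{x\in M_2^k(\RR)^*:x(E_2)=1\}.
\]

\begin{prop}\label{prop:limits}
The points $x_T$ have the following limits.
\begin{enumerate}
\item For reduced $T=[n,r,m]$, we have $x_T\to c_0$ as $m\to\infty$, uniformly in $n$
and $r$.
\item Fix $m\ge1$ and $r\in\ZZ$. Every sequence $n\to\infty$ has a subsequence along which
\[
x_{[n,r,m]}\longrightarrow\sum_{t\in I(m,r)}w_tV_{m/t^2},\qquad
\text{with }w_t\in\QQ_{>0}\text{ and }\sum_tw_t=1 .
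\]
In particular, $x_{[n,1,m]}\to V_m$ as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $F\in M_2^k$. Apply Proposition~\ref{prop:bound} to $F-c_0(F)E_2$ and
use~\eqref{eq:lower}. This gives $x_T(F)-c_0(F)=O_F(m^{1-k/2})$.

(ii) Take the subsequence of Lemma~\ref{lem:ratio}, and divide \eqref{eq:FJ} by
$-e_m(n,r)$. By \eqref{eq:jac} this number is positive and $\gg n^{k-3/2}$, so the
cuspidal term tends to $0$ by Lemma~\ref{lem:cusp}. Thus
\[
\frac{c_{[n,r,m]}}{-e_m(n,r)}\longrightarrow-\sum_{t\in I(m,r)}\rho_t\,\cpr_{m/t^2}
=\sum_{t\in I(m,r)}\rho_t\,|\cpr_{m/t^2}(E_1)|\,V_{m/t^2}.
\]
Now divide each side by its value at $E_2$. The last claim holds because $I(m,1)=\{1\}$.
\end{proof}

\section{The modular cone and its accumulation cone are polyhedral}

Let $\cA_k=\langle V_m:m\ge1\rangle_{\RR_{\ge0}}$. We will see in
Section~\ref{sec:final} that this is the accumulation cone of~$\cC_k$. We apply
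Lemma~\ref{lem:convex} in $\cH$, whose affine functions are the evaluations
$x\mapsto x(F)$ with $F\in M_2^k(\RR)$.

\begin{prop}\label{prop:A}
The cone $\cA_k$ is pointed, rational, polyhedral, and of dimension $\dim M_1^k$. It
contains $c_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:V}~(i) and (ii), the sequence $(V_m)$ satisfies the hypothesis of
Lemma~\ref{lem:convex}, and it spans $M_1^k(\RR)^*$. Hence $\cA_k$ has the stated
dimension, contains $c_0$, and is generated by finitely many of the rational
vectors~$V_m$. It is pointed because these lie in~$\cH$.
\end{proof}

\begin{prop}\label{prop:C}
The cone $\cC_k$ is pointed, full-dimensional and polyhedral.
\end{prop}

\begin{proof}
Let $\cS\subset\cH$ be the convex hull of all $x_T$. Call a set \emph{finitely covered}
if it lies in the convex hull of finitely many $x_T$. We show that $\cS$ is finitely
covered. For fixed $m\ge1$ and $r$, we let $n$ run through the integers greater than
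$r^2/4m$. By \eqref{eq:FJ} and Lemma~\ref{lem:cusp}, every $F\in M_2^k(\RR)$ has the
following property.
\begin{itemize}
\item[$(*)$] If $V_{m/t^2}(F)=0$ for all $t\in I(m,r)$, and $x_{[n,r,m]}(F)\ge0$ for
all~$n$, then $x_{[n,r,m]}(F)=0$ for all~$n$.
\end{itemize}

\textbf{The points $V_m$.} The sequence $(x_{[n,1,m]})_n$ converges to $V_m$, and by
$(*)$ it satisfies the hypothesis of Lemma~\ref{lem:convex}. Hence $V_m\in\cS$ for all
$m$.

\textbf{Fixed $m$ and $r$.} Consider the sequence consisting of the $V_{m/t^2}$ with
$t\in I(m,r)$, followed by the $x_{[n,r,m]}$. By Proposition~\ref{prop:limits}~(ii) it is
bounded, and its limit points have the form $\sum_tw_tV_{m/t^2}$ with all $w_t>0$. Suppose
that $F$ is non-negative on the sequence and zero at such a point. Then $F$ is zero at
each of these $V_{m/t^2}$, hence on the whole sequence by $(*)$. So Lemma~\ref{lem:convex}
applies. Since the $V_{m/t^2}$ lie in $\cS$, the set $\{x_{[n,r,m]}\}_n$ is finitely
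covered.

\textbf{Large $m$.} The point $c_0$ lies in the closure of $\cS$. We claim that it is an
interior point of $\cS$ in $\cH$. Otherwise some $F\ne0$ is non-negative on $\cS$ and has
$c_0(F)=0$. Then $V_m(F)\ge0$ for all $m$, so $\Phi F=0$ by Lemma~\ref{lem:V}~(ii). Thus
$c_T(F)=0$ for all singular $T$, and by $(*)$ also for all $T\in\Lambda^+_2$. This
contradicts $F\ne0$. It follows that $\cS$ contains a simplex that is a neighbourhood of
$c_0$ in $\cH$. This simplex is finitely covered. By Proposition~\ref{prop:limits}~(i), it
contains $x_T$ for all reduced $T=[n,r,m]$ with $m$ greater than some $m_0$.

The remaining reduced matrices have $0\le r\le m\le m_0$, so they belong to finitely many
families with fixed $m$ and $r$. Hence $\cS$ is finitely covered. By Carath\'eodory's
theorem, a rational vector that is a non-negative real combination of rational vectors is
also a non-negative rational combination of them. Therefore $\cC_k$ is polyhedral. It is
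pointed and full-dimensional because $\cS$ lies in $\cH$ and has an interior point there.
\end{proof}

\section{The accumulation rays of the cone of special cycles}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:conj} and \ref{thm:mod}]
By \ref{A} and Proposition~\ref{prop:C}, the cone $\cC_X=\psi(\cC_k)$ is generated by
finitely many rational classes. It is therefore polyhedral and rational.

We extend $\psi$ over $\RR$. By Lemma~\ref{lem:inj} it is injective on $M^k_1(\RR)^*$,
which contains $\cA_k$. Consider an accumulation ray of $\cC_X$, given by pairwise
different classes $\psi(c_{T_j})$. We may take the $T_j=[n_j,r_j,m_j]$ to be reduced.
After passing to a subsequence, either $m_j\to\infty$, or $m_j$ and $r_j$ are constant and
$n_j\to\infty$. By Propositions~\ref{prop:limits} and~\ref{prop:A}, a further subsequence
of $(x_{T_j})$ converges to a rational point $x\in\cA_k\cap\cH$. Since $\psi(x)\ne0$, the
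accumulation ray is $\RR_{\ge0}\cdot\psi(x)$. It is thus generated by a $\QQ$-cycle and
contained in $\psi(\cA_k)$.

Conversely, fix $m$ and let $T=[n,1,m]$ with $n\to\infty$. Then
$\psi(c_T)=a(T)\psi(x_T)$, where $a(T)\to\infty$ and $\psi(x_T)\to\psi(V_m)\ne0$. Hence
infinitely many of these classes are different, and $\RR_{\ge0}\cdot\psi(V_m)$ is an
accumulation ray.

The accumulation cone of $\cC_X$ is therefore $\psi(\cA_k)$, an isomorphic image of
$\cA_k$. Part~(ii) of Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:A}.
Part~(iii) follows from
\[
\psi(V_m)=\frac1{|\cpr_m(E_1)|}\sum_{t^2\mid m}\mu(t)\{H_{m/t^2}\}\cdot\{\omega\}.
\]
If $b\ge34$, then $k\ge18$, and Lemma~\ref{lem:V}~(iii) gives infinitely many points
$V_m$ in $\cH$. They span different rays, and so do their images. If $b<34$, then
$k\in\{6,10,14\}$ and $\dim M_1^k=1$, so there is exactly one accumulation ray. This
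completes part~(i).

The same argument with the identity map in place of $\psi$, together with
Proposition~\ref{prop:C}, proves Theorem~\ref{thm:mod}.
\end{proof}

\begin{rem}
Zuffetti also compares $\cC_X$ with the cone $\cC_X'$ generated by the classes
$-\{H_m\}\cdot\{\omega\}$. By \eqref{eq:prim} and Theorem~\ref{thm:main}~(iii), the
accumulation cone of $\cC_X$ contains $-\cC'_X$. Moreover, the boundary of the
Baily--Borel compactification has dimension $1<b-2$, so
$\CH_{b-2}(X)=\CH_{b-2}(\overline X)$. The degree with respect to the ample class $\omega$
is thus a linear form on $\CH^2(X)\otimes\QQ$. It is positive on $\cC_X\setminus\{0\}$ and
negative on $\cC'_X\setminus\{0\}$. Hence $\cC_X$ is pointed and $\cC_X\cap\cC'_X=\{0\}$.
\end{rem}

\end{document}
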